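\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
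\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics of singular double transgressions]{Singular double transgressions: limits, expansions and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bA_u$ be the rescaled superconnection of a finite complex of holomorphic Hermitian vector bundles. Cibotaru, Grandjean and Lawson proved that $\ch(\bA_u)$ has a weak limit as $u\to\infty$, however the complex degenerates. In the same generality we compute the limit, in terms of Bockstein spectral sequences along the divisors of a blow-up. We also prove a complete asymptotic expansion, valid in the space of currents with wave front set in a fixed isotropic cone. This extends the microlocal theory of Bismut and Bismut-Gillet-Soul\'e to arbitrary complexes.

We bound the rate of convergence in every degree by a generalized log canonical threshold. For a resolution of a pure sheaf of codimension $c$, the forms $\ch_c(\bA_u)$ approach the fundamental cycle at the rate $u^{-1/\nu}$, where $\nu$ is the largest multiplicity of that cycle. This exponent is optimal, and no bound in terms of $\nu$ holds in general above the codimension.
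\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A currential double transgression compares a smooth closed form $\alpha$ on a complex manifold with a singular current $S$ through an identity
\[
S-\alpha=dd^cT,\qquad dd^c:=\frac{i}{2\pi}\partial\bar\partial .
\]
The model is the Poincar\'e-Lelong formula. Superconnections produce such identities by deforming $\alpha$ into $S$. One then wants to know what $S$ is, in which topology it is reached, and how fast.

Let $M$ be a connected complex manifold of dimension $n$ and let
\[
0\to E_m\xrightarrow{\,v\,}\cdots\xrightarrow{\,v\,}E_0\to0,\qquad v\not\equiv0,
\]
be a complex of holomorphic Hermitian vector bundles. Let $\nabla$ be the Chern connection of $E=\bigoplus E_l$ and let $N$ act as $l$ on $E_l$. Put
\[
\bA_u=\nabla+\sqrt u\,(v+v^*),\qquad \ch(\bA_u)=\varphi\str e^{-\bA_u^2},\qquad \gamma_u=\varphi\str\bigl(Ne^{-\bA_u^2}\bigr),
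\]
where $\varphi$ multiplies $2p$-forms by $(2\pi i)^{-p}$. By \cite[Theorems 1.9 and 1.15]{BGS1}, both are sums of $(p,p)$-forms, $\ch(\bA_u)=\sum_p\ch_p(\bA_u)$ is closed, and
\begin{equation}\label{dt}
u\,\partial_u\ch(\bA_u)=dd^c\gamma_u .
\end{equation}
A complex parameter gives nothing new, because $\nabla+\lambda v+\bar\lambda v^*$ is conjugate to $\bA_{|\lambda|^2}$ by $(\lambda/|\lambda|)^N$.

Quillen \cite{Q0} asked what happens when $u\to\infty$. Suppose that $E$ resolves a vector bundle on a \emph{submanifold} $M'$. Bismut \cite[Theorem 3.2]{Bi} wrote the limit as an integral over the normal bundle of $M'$. He proved convergence at the rate $u^{-1/2}$, also microlocally away from the conormal bundle. The Bott-Chern current of Bismut-Gillet-Soul\'e \cite[Theorem 2.5]{BGS2} is built on these estimates. For an arbitrary complex, the main theorem of Cibotaru-Grandjean-Lawson \cite{CGL} says that the weak limit exists and differs from $\ch(\bA_1)$ by a $\partial\bar\partial$-exact current. It gives no rate and no microlocal control, and the computation of the limit is left open there.

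Among related results, the limit was computed under transversality assumptions in \cite{Ci}, and Han \cite{Han} applied Bismut's theorem to cohesive modules. L\"ark\"ang and Wulcan \cite{LW} used a different regularization to construct Chern currents whose first non-zero component is the fundamental cycle. Yoshikawa \cite{Y} recently constructed Bott-Chern type currents for generically invertible morphisms. We know of no published rate, expansion or wave front estimate for $\ch(\bA_u)$ under a general degeneration.

We answer the three questions with no hypothesis on the complex or on the metrics. Let $r$ be the generic rank of $v\in\End E$ and let $Z$ be the set where the rank is smaller. By Hironaka's theorem there is a proper modification $\rho:X\to M$, with $X$ smooth, such that:
\begin{itemize}
\item the ideals of $j\times j$ minors of $\rho^*v$ are invertible for $j\le r$;
\item $D=\rho^{-1}(Z)$ is a simple normal crossing divisor, and $\rho$ is biholomorphic outside $D$.
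\end{itemize}
Our statements are local on $M$, so we assume that $D$ has finitely many components. Let $D^\circ$ be its smooth part and $N_D\to D^\circ$ the normal bundle.

Let $y$ be a local equation of $D^\circ$. With $e$ running over the local holomorphic sections of $\rho^*E$, put for $k\ge1$
\[
\cZ^k=\{e|_{D^\circ}:\ y^k\mid ve\},\qquad \cB^k=\{(y^{1-k}ve)|_{D^\circ}:\ y^{k-1}\mid ve\}.
\]
These are subbundles of $\rho^*E|_{D^\circ}$. The quotients $H^k=\cZ^k/\cB^k$ are the pages of the Bockstein spectral sequence, whose differentials are
\[
\beta_k(Y)[e]=dy(Y)^k\,[y^{-k}ve],\qquad Y\in N_D .
\]
Let $\mathcal A$ be the union of the sets $\frac1k\bZ_{>0}$ for $k=1$ and for the finitely many $k$ with $\beta_k\neq0$.

Let $\Lambda\subset T^*M\setminus0$ consist of the covectors $\xi$ such that, at some point of $X$ over the base point of $\xi$, the covector $\rho^*\xi$ vanishes on the stratum of $(X,D)$ through that point. This is a closed, isotropic, analytic cone lying over $Z$, and it does not depend on the metrics. We write $\mathcal D'_\Lambda$ for H\"ormander's space of currents with wave front set in $\Lambda$.

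\begin{theorem}\label{Texp}
Let $\theta_u$ be either $\ch(\bA_u)$ or $\gamma_u$. There are currents $\theta_\infty,\theta_{a,j}\in\mathcal D'_\Lambda$ such that, for every $b>0$, as $u\to\infty$,
\begin{equation}\label{exp}
\theta_u=\theta_\infty+\sum_{a\in\mathcal A,\ a\le b}\ \sum_{j=0}^n u^{-a}(\log u)^j\,\theta_{a,j}+o(u^{-b})\qquad\text{in }\mathcal D'_\Lambda .
\end{equation}
\end{theorem}

We denote the two limits by $\ch_\infty$ and $\gamma_\infty$. The homology bundle of $v$ on $X\setminus D$ extends to $X$ as a subquotient $H$ of $\rho^*E$. Give $H$ and $H^k$ the induced metrics and their Chern connections. On the total space of $N_D$ put
\[
\bB_k=\nabla^{H^k}+\beta_k(Y)+\beta_k(Y)^* .
\]

\begin{theorem}\label{Tlim}
The limit is the current of order zero
\[
\ch_\infty=\rho_*\Bigl(\ch(\nabla^H)+[D]\wedge\sum_{k\ge1}\int_{N_D/D^\circ}\ch(\bB_k)\Bigr).
\]
The sum is finite. The fiber integrals are smooth on $D^\circ$ and locally integrable on $D$. The same formula, with $N$ inserted in the supertraces, gives $\gamma_\infty$.
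\end{theorem}

Together, the two theorems remove the smoothness assumption from the construction in \cite{BGS2}.

\begin{cor}\label{CT}
The current
\[
\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}(\gamma_u-\gamma_\infty)\,du,
\]
defined for small $\Real s>0$, extends meromorphically to $\bC$, with poles only in $\mathcal A$. The current $T(E)=\zeta'(0)$ lies in $\mathcal D'_\Lambda$ and
\[
dd^cT(E)=\ch_\infty-\ch(\nabla).
\]
If $f:M_1\to M$ is holomorphic and $df^*$ kills no covector of $\Lambda$, then $f^*T(E)=T(f^*E)$ and $f^*\ch_\infty(E)=\ch_\infty(f^*E)$.
\end{cor}

We come to the rate of convergence. For a compact $K\subset M$ and $1\le p\le n$ we look for estimates
\begin{equation}\label{rate}
\bigl|\langle\ch_p(\bA_u)-\ch_{p,\infty},\phi\rangle\bigr|\le C\,u^{-a}\sup|dd^c\phi|,\qquad u\ge1,\quad \supp\phi\subset K .
\end{equation}
Let $\sigma$ be the $r$-th largest singular value of $v$, so that $Z=\{\sigma=0\}$. Let $G=\Gr_{\operatorname{rank}E}(E\oplus E)$, and let $\Gamma:M\times\bC^*\to G$ send $(x,t)$ to the graph of $v(x)/t$. Choose Hermitian forms $\omega$ on $M$ and $\Omega$ on $G$, and define measures on $M$ by
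\[
\mu_p(A)=\int_{A\times\bC^*}\Gamma^*\Omega^p\wedge\omega^{n-p+1}.
\]
The thresholds
\[
\tau_p(x)=\sup\{a:\ \sigma^{-2a}\text{ is $\mu_p$-integrable near }x\}
\]
do not depend on any of the metrics, and we will see that they are positive. If the complex is given by one function $f$, then $\tau_1$ is the log canonical threshold of $f$.

\begin{theorem}\label{Trate}
Let $a>0$, and assume $a<1$ unless the complex is generically exact. If $\mu_p(K\cap\{\sigma<\eps\})=O(\eps^{2a})$, then \eqref{rate} holds. This is the case when $a<\tau_p(x)$ for all $x\in K$.
\end{theorem}

Up to the codimension the exponent can be made explicit. Recall that the multiplicity of an effective cycle at a point is its Lelong number.

\begin{theorem}\label{Tmult}
Let the complex be generically exact and let $Z$ have codimension $c$. Then $\ch_{p,\infty}=0$ for $p<c$, and $\ch_{c,\infty}$ is the codimension $c$ part of the cycle $\sum_l(-1)^l[\mathcal H_l(E)]$.
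\begin{itemize}
\item[(i)] If $\sigma\ge C^{-1}\dist(\cdot,Z)^L$ on $K$, then \eqref{rate} holds for $1\le p\le c$ with $a=(c-p+1)/L$.
\item[(ii)] Let $E$ resolve a pure sheaf $\cF$ of codimension $c$, and let $\nu\geq 1$ bound the multiplicities of the cycle $[\cF]$ on $K$. Then
\[
\bigl|\langle\ch_c(\bA_u)-[\cF],\phi\rangle\bigr|\le C\,u^{-1/\nu}\sup|dd^c\phi|,\qquad u\ge1,\quad\supp\phi\subset K.
\]
\end{itemize}
\end{theorem}

Here pure means that every non-zero subsheaf has support of codimension $c$. Part (ii) is a higher codimensional relative of Skoda's inequality \cite{Sk} between Lelong numbers and integrability thresholds.

None of these exponents can be improved in general. Let $a_p(x)$ be the least $a$ such that $x$ lies in the support of a coefficient $\theta_{a,j}$ of $\ch_p(\bA_u)$.

\begin{theorem}\label{Topt}
\begin{itemize}
\item[(i)] For every complex and every $x\in Z$, we have $a_1(x)=\tau_1(x)$ after multiplying the metrics of the $E_l$ by generic positive constants.
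\item[(ii)] For every complex $\mathcal O\to\mathcal O^k$ and all $p,x$ with $\tau_p(x)<1$, there are flat metrics near $x$ with $\min_{j\le p}a_j(x)=\tau_p(x)$.
\item[(iii)] For $1\le p\le c\le n$ and every integer $L\ge1$, the Koszul complex of $(z_1^L,\dots,z_c^L)$ has metrics with $a_p(0)=(c-p+1)/L$.
\item[(iv)] Let $s:(\bC^n,0)\to(\bC^n,0)$ have an isolated zero, and give its Koszul complex the standard metrics. Then \eqref{rate} holds near $0$ with $p=n$ and $a=1/L$ if and only if $|s|\ge C^{-1}|z|^L$ near $0$. In particular, the exponent $1/\nu$ is exact for $(z_1^\nu,z_2,\dots,z_n)$.
\item[(v)] For every $k\ge1$ there is a resolution of a pure sheaf on $\bC^2$, with cycle $2[z_1=0]$, for which \eqref{rate} fails when $p=2$ and $a>1/k$.
\end{itemize}
\end{theorem}

By (v), neither $L$ nor $\nu$ controls the rate above the codimension. For $p\ge2$ we do not determine $a_p(x)$ for every individual complex. Cancellations in the supertrace can make it larger than our bound, as the orthogonal sum of a complex and its shift shows.

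The passage to the Grassmannian goes back to MacPherson's graph construction \cite[\S18.1]{F} and to Quillen \cite{Q1}, and it is also the method of \cite{CGL}. In Section \ref{S2} a resolvent identity takes the place of the addition of correspondences used in \cite{CGL}. Sections \ref{S3} and \ref{S4} contain the expansion and the limit, and Sections \ref{S5} and \ref{S6} the rates and their optimality. The appendix proves the case of Barlet's theorem on fiber integrals that we need.

\section{The universal superconnection form}\label{S2}

We keep the notation $E,\nabla$ for all pull-backs. Let $M_1\to M$ be a smooth map and let $w$ be a smooth odd endomorphism of $E$ over $M_1$ with $w^2=0$. Write $\Gamma_w:M_1\to G$ for its graph, and put $V=w+w^*$ and $\bA_w=\nabla+V$. The next proof adapts Quillen's Cayley transform argument \cite{Q1}.

\begin{prop}\label{Puniv}
There is a smooth $\End E$-valued form $\cE$ on $G$ such that $e^{-\bA_w^2}=\Gamma_w^*\cE$ for all $(M_1,w)$.

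At a point where $V^2\ge\delta^2$, the form $e^{-\bA_w^2}$ is the pull-back under $d\Gamma_w$ of an element of $\bigwedge T^*G\otimes\End E$ of norm at most $Ce^{-\delta^2/2}$. Over a compact subset of $M$, the constant $C$ is independent of $(M_1,w)$ and of the point.
\end{prop}

\begin{proof}
For $z\notin\bR$ put $R_z=(V-z)^{-1}$. Checking on the orthogonal summands $\Imag w^*$, $\Imag w$ and $\Ker V$, one finds
\[
R_z=z^{-1}+(w+z)(w^*w-z^2)^{-1}+(w^*+z)(ww^*-z^2)^{-1}.
\]
Write the orthogonal projection onto a point of $G$ as $\left(\begin{smallmatrix}P_1&Q^*\\Q&1-P_2\end{smallmatrix}\right)$, so that $0\le P_1,P_2\le1$. For the graph of $w$ we have $P_1=(1+w^*w)^{-1}$, $P_2=(1+ww^*)^{-1}$, $Q=wP_1$ and $Q^*=w^*P_2$. Hence $R_z=\Gamma_w^*\mathcal R_z$, where
\[
\mathcal R_z=z^{-1}+(Q+zP_1)\bigl(1-(1+z^2)P_1\bigr)^{-1}+(Q^*+zP_2)\bigl(1-(1+z^2)P_2\bigr)^{-1}.
\]
If $|\Imag z|=1$ and $x\in\bR$, then $|x^2-z^2|\ge(1+x^2)(2+|z|)^{-2}$. So the two inverses exist everywhere on $G$ and have norm at most $(2+|z|)^2$. Thus $\mathcal R_z$ is smooth on $G$, and each of its derivatives grows at most polynomially along $|\Imag z|=1$.

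The resolvent $(\bA_w^2-z^2)^{-1}$ is a finite sum of words $\pm SJ_1S\cdots J_kS$. Here $S=(V^2-z^2)^{-1}=R_zR_{-z}$, and each $J_l$ is $\nabla V$ or the curvature $\nabla^2$. Up to a universal sign, such a word is the ordinary product of matrix valued forms. We regroup it as
\begin{equation}\label{word}
R_{-z}\,(R_zJ_1R_z)\,(R_{-z}J_2R_{-z})\cdots R_{\pm z}.
\end{equation}
Since $R_z(\nabla V)R_z=-\nabla R_z$, every factor is pulled back from $G$. Therefore $(\bA_w^2-z^2)^{-1}=\Gamma_w^*\mathcal S_z$ for a smooth form $\mathcal S_z$ on $G$ whose derivatives grow at most polynomially in $z$. By Cauchy's formula we can take
\[
\cE=\frac1{\pi i}\int_{\bR+i}e^{-z^2}\mathcal S_z\,z\,dz .
\]

For the second claim we may assume $\delta\ge3$. At the given point, apply Cauchy's formula along the boundary of $\{\Real z\ge\delta-1,\ |\Imag z|\le1\}$ instead. On this contour $\|R_{\pm z}\|\le1$, and
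\[
R_{\pm z}(\nabla V)R_{\pm z}=-Q_\pm(\nabla R_i)Q_\pm,\qquad Q_\pm=(V-i)R_{\pm z},\qquad\|Q_\pm\|\le2+|z| .
\]
So \eqref{word} is the pull-back of an element whose norm is bounded by a polynomial in $|z|$. The integral of such a polynomial against $|e^{-z^2}|$ is $O(e^{-\delta^2/2})$.
\end{proof}

We also need $\cE$ at certain subspaces which are not graphs. The computation is a variant of the constant rank limit in \cite[Chapter 9]{BGV}.

\begin{lem}\label{Lbdry}
Let $\cB\subset\cZ\subset E$ be graded subbundles over $M_1$ such that, locally, there is an odd isomorphism $E/\cZ\to\cB$. Let $\Pi$ be the orthogonal projection onto $\cZ\cap\cB^\perp\simeq\cZ/\cB$. Let $w$ be an odd endomorphism of this bundle with $w^2=0$, and put
\[
\Gamma_\infty=\{(e,e')\in\cZ\oplus\cZ:\ [e']=w[e]\},\qquad\bB=\Pi\nabla\Pi+w+w^* .
\]
Then $\Gamma_\infty^*\cE=\Pi e^{-\bB^2}\Pi$.
\end{lem}

\begin{proof}
Work locally. Extend $w$ by zero, and extend by zero an odd isomorphism $w_0:\cZ^\perp\to\cB$. Then $(w+\lambda w_0)^2=0$, and $\Gamma_{w+\lambda w_0}\to\Gamma_\infty$ in $C^\infty$ as $\lambda\to+\infty$. Put $V_0=w_0+w_0^*$. With respect to $\Imag\Pi\oplus\Ker\Pi$,
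\[
(\bA_w+\lambda V_0)^2=\begin{pmatrix}\Pi\bA_w^2\Pi&\lambda\,\Pi\bA_wV_0+O(1)\\ \lambda\,V_0\bA_w\Pi+O(1)&\lambda^2V_0^2+O(\lambda)\end{pmatrix},
\]
and $V_0$ is invertible on $\Ker\Pi$. The Schur complement of the lower right block tends to
\[
\Pi\bA_w^2\Pi-\Pi\bA_w(1-\Pi)\bA_w\Pi=\bB^2 .
\]
Block inversion gives $\Gamma_\infty^*\mathcal S_z=\Pi(\bB^2-z^2)^{-1}\Pi$ for each $z\in\bR+i$. Now integrate over $z$.
\end{proof}

\section{Blow-ups and the asymptotic expansion}\label{S3}

A complex becomes diagonal once its determinantal ideals are invertible. This is well known, compare \cite{HL}.

\begin{lem}\label{Lnf}
Every point of $X$ is the center of a unit coordinate polydisc $U$, with $D\cap U=\{y_1\cdots y_d=0\}$, on which $E$ has a homogeneous holomorphic frame $e_1,\dots,e_r,e'_1,\dots,e'_r,h_1,h_2,\dots$ with
\[
ve_j=f_je'_j,\qquad ve'_j=0,\qquad vh_l=0 .
\]
Here $f_1\mid f_2\mid\cdots\mid f_r$ are monomials in $y_1,\dots,y_d$.
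\end{lem}

\begin{proof}
In the local ring, the ideal of entries of $v$ is generated by one entry $f_1$. So $v=f_1v'$, where $v'^2=0$ and $v'$ does not vanish at the point. Choose a homogeneous section $e_1$ and a homogeneous linear form $\ell$ with $\ell(v'e_1)=1$, and put $e'_1=v'e_1$. Then $E'=\Ker\ell\cap\Ker(\ell v')$ is a $v'$-invariant complement of $\langle e_1,e'_1\rangle$. The $(j-1)$-minors of $v'|_{E'}$ generate the same ideal as the $j$-minors of $v'$, so we can continue by induction.

The product $f_1\cdots f_r$ vanishes only on $D$. Hence each $f_j$ is a monomial times a unit, and we absorb the unit in $e_j'$.
\end{proof}

Define a holomorphic map $\Phi:U\times(\bP^1)^r\to G$ by letting $\Phi(y,\zeta_1,\dots,\zeta_r)$ be the span of the vectors
\[
(e_j,\zeta_je'_j),\qquad(e'_j,0),\qquad(h_l,0),
\]
where the first is read as $(0,e'_j)$ if $\zeta_j=\infty$. The graph of $v/t$ is $\Phi\circ\iota_t$, with
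\[
\iota_t(y)=\bigl(y,f_1(y)/t,\dots,f_r(y)/t\bigr).
\]
For any smooth form $\Xi$ on $U\times(\bP^1)^r$, let $\Xi_u$ be the mean of $\iota_t^*\Xi$ over the circle $|t|^2=1/u$. By Proposition \ref{Puniv}, $\rho^*\ch(\bA_u)$ and $\rho^*\gamma_u$ are of this type, with $\Xi=\varphi\str\Phi^*\cE$ and $\Xi=\varphi\str(N\Phi^*\cE)$.

Near a point of $D^\circ$ we have $f_j=y_1^{k_j}$. The definitions give
\begin{equation}\label{pages}
\cZ^k=\langle e_j:k_j\ge k\rangle\oplus\langle e'_1,\dots,e'_r,h_1,\dots\rangle,\qquad\cB^k=\langle e'_j:k_j<k\rangle .
\end{equation}
The map $\beta_k(Y)$ sends $[e_j]$ to $dy_1(Y)^k[e'_j]$ if $k_j=k$, and it kills the other basis vectors. So, on any polydisc $U$, each positive exponent $k$ in the monomials $f_j$ satisfies $\frac1k\bZ_{>0}\subset\mathcal A$. Likewise $H=\langle e'_j,h_l\rangle/\langle e'_j\rangle$.

\begin{prop}\label{Ploc}
Let $K\subset U$ be compact, and let $b>0$ with $b\notin\mathcal A$. For test forms $\phi$ supported in $K$, as $u\to\infty$,
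\[
\langle\Xi_u,\phi\rangle=\langle\Xi_\infty,\phi\rangle+\sum_{a\in\mathcal A,\ a<b}\ \sum_{j=0}^nu^{-a}(\log u)^j\langle\Xi_{a,j},\phi\rangle+O\bigl(u^{-b}\|\phi\|_{C^{m_0}}\bigr).
\]
The coefficients are currents of order at most $m_0$, and $m_0$ does not depend on $\Xi$.
\end{prop}

\begin{proof}
Raising the exponents one variable at a time, refine $1\mid f_1\mid\cdots\mid f_r$ to a chain of distinct monomials $1=g_0\mid g_1\mid\cdots\mid g_\ell=f_r$. Each quotient $g_{l+1}/g_l$ is a power of a single coordinate, and each positive exponent in a $g_l$ occurs in some $f_j$.

Let $\chi$ be a smooth function on $\bP^1$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. For $|t|<1/2$,
\[
1=\sum_{l=0}^{\ell-1}\bigl(\chi(g_{l+1}/t)-\chi(g_l/t)\bigr)+\bigl(1-\chi(g_\ell/t)\bigr).
\]
Insert this into $\int_U\iota_t^*\Xi\wedge\phi$.

Consider the $l$-th term, and say $g_{l+1}=y_1^qg_l$. Use the variables $(\xi,\eta,y_2,\dots,y_n)$, with
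\begin{equation}\label{chart}
y_1=\xi\eta,\qquad t=\xi^qg_l(y),\qquad\text{so that}\qquad t/g_l=\xi^q,\quad g_{l+1}/t=\eta^q .
\end{equation}
For fixed $t\neq0$ this is a $q$-sheeted covering, outside a null set. Each $f_j$ divides $g_l$ or is a multiple of $g_{l+1}$. So $t/f_j$ or $f_j/t$ is a monomial in the new variables, and $\iota_t(y)$ extends holomorphically across $t=0$. The cut-off becomes the smooth function $\chi(\eta^q)-\chi(\xi^{-q})$. Since $|\xi\eta|<1$, it vanishes unless $|\xi|\le1$ and $|\eta|^q\le2$.

For the last term use the variables $(\xi,y)$, with $t=\xi g_\ell(y)$. Again $\iota_t(y)$ extends, and the cut-off $1-\chi(1/\xi)$ vanishes unless $|\xi|\le1$.

Each term is thus the integral, over a level set of the monomial $t$, of a smooth compactly supported form on $\bC^{n+1}$. The positive exponents of this monomial equal $1$ or occur in some $f_j$. Lemma \ref{LA} finishes the proof.
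\end{proof}

It is the freedom to vary $\Xi$ that gives microlocal control. For wave front bounds of a similar kind for complex powers of analytic functions, see \cite{Da}.

\begin{proof}[Proof of Theorem \ref{Texp}]
Since $\theta_u=\rho_*\rho^*\theta_u$, Proposition \ref{Ploc} and a partition of unity give \eqref{exp} in the weak sense.

Let $\vartheta_1,\dots,\vartheta_{2n}$ be the real and imaginary parts of the fields $y_l\partial_{y_l}$ for $l\le d$ and $\partial_{y_l}$ for $l>d$. At each point of $U$ they span the tangent space of the stratum. The field $y_l\partial_{y_l}$ is $\iota_t$-related, for every $t$, to
\[
y_l\partial_{y_l}+\sum_j\operatorname{ord}_{y_l}(f_j)\,\zeta_j\partial_{\zeta_j},
\]
which is holomorphic on $U\times(\bP^1)^r$. So each $\vartheta_l$ has a smooth lift $\tilde\vartheta_l$, and the Lie derivatives satisfy
\begin{equation}\label{lie}
\mathcal L_{\vartheta_l}(\Xi_u)=(\mathcal L_{\tilde\vartheta_l}\Xi)_u .
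\end{equation}
Asymptotic expansions are unique. Therefore \eqref{lie} also holds for each coefficient, and for the remainder $\mathrm{Rem}_u(\Xi)$ in Proposition \ref{Ploc}.

Choose real coordinates on $M$ and put $\psi_\xi(y)=\langle\rho(y),\xi\rangle$. Let $\phi$ be a test form on $U$. Let $\xi$ range over a closed cone which avoids $\Lambda$ above $\rho(\supp\phi)$. By compactness, $\sum_l(\vartheta_l\psi_\xi)^2\ge C^{-1}|\xi|^2$ near $\supp\phi$. There we have
\[
e^{-i\psi_\xi}=\sum_lc_l\,\vartheta_le^{-i\psi_\xi},\qquad c_l=\frac{i\,\vartheta_l\psi_\xi}{\sum_j(\vartheta_j\psi_\xi)^2},
\]
and all $y$-derivatives of $c_l$ are $O(|\xi|^{-1})$. Integrate by parts $k$ times, using \eqref{lie}. Because $m_0$ is independent of $\Xi$, we get for every $k$
\[
\bigl|\langle\mathrm{Rem}_u(\Xi),e^{-i\psi_\xi}\phi\rangle\bigr|\le C_k\,u^{-b}|\xi|^{m_0-k},\qquad|\xi|\ge1 .
\]
The coefficients satisfy the same bounds without the factor $u^{-b}$. These estimates control the seminorms of $\mathcal D'_\Lambda$ \cite[\S8.2]{Ho} for the push-forwards. Applying them with a slightly larger $b$ gives \eqref{exp}.

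Finally we check the stated properties of $\Lambda$. Let $S$ be $X$ or an intersection of components of $D$. The pairs $(y,\xi)$ with $y\in S$ and $\rho^*\xi|_{T_yS}=0$ form an analytic set, on which the Liouville form of $T^*M$ pulls back to zero. These sets map properly to $T^*M$, and the union of their images is $\Lambda$ together with the zero section. So $\Lambda$ is closed, analytic and isotropic.
\end{proof}

\section{The limit and the Bott-Chern current}\label{S4}

\begin{proof}[Proof of Theorem \ref{Tlim}]
By Lemma \ref{LA}, $\langle\Xi_\infty,\phi\rangle$ is a sum of integrals over coordinate hyperplanes of the charts used in Proposition \ref{Ploc}. Each hyperplane dominates $U$ or a component of $D\cap U$. Hence $\Xi_\infty$ has order zero and no mass on $D\setminus D^\circ$. It is therefore enough to compute it when $f_j=y_1^{k_j}$. The local integrability on $D$ then follows.

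In this case $g_l=y_1^{n_l}$, with $0=n_0<\dots<n_\ell$. Let $\kappa_k:(D\cap U)\times\bP^1\to U\times(\bP^1)^r$ send $(y,\zeta)$ to the point with
\[
\zeta_j=\infty\ \text{ if }k_j<k,\qquad\zeta_j=\zeta\ \text{ if }k_j=k,\qquad\zeta_j=0\ \text{ if }k_j>k .
\]
In the chart \eqref{chart} the following two hyperplanes contribute.
\begin{itemize}
\item The hyperplane $\xi=0$ has multiplicity $n_{l+1}$. It maps through $\kappa_{n_{l+1}}$ with $\zeta=\eta^q$, and it carries the cut-off $\chi(\zeta)$.
\item The hyperplane $\eta=0$ has multiplicity $n_l$. It maps through $\kappa_{n_l}$ with $\zeta=\xi^{-q}$, and it carries the cut-off $1-\chi(\zeta)$.
\end{itemize}
In both cases the degree $q$ of $\zeta$ cancels the number of sheets of the chart. In the last chart, $y_1=0$ has multiplicity $n_\ell$, maps through $\kappa_{n_\ell}$ and carries $1-\chi(\zeta)$. The hyperplane $\xi=0$ has multiplicity one and maps onto $U\times\{\infty\}^r$. Adding up,
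\begin{equation}\label{limXi}
\langle\Xi_\infty,\phi\rangle=\int_{U\times\{\infty\}^r}\Xi\wedge\phi+\sum_{l=1}^\ell n_l\int_{(D\cap U)\times\bP^1}\kappa_{n_l}^*(\Xi\wedge\phi).
\end{equation}

For $k=n_l$ substitute $\zeta=dy_1(Y)^k$. This absorbs the factor $k$ and turns the integral into one over $N_D$. By \eqref{pages}, $\Phi\circ\kappa_k$ becomes the subspace $\Gamma_\infty$ of Lemma \ref{Lbdry} for the data $(\cB^k,\cZ^k,\beta_k(Y))$. On a holomorphic subquotient, $\Pi\nabla\Pi$ is the Chern connection. So $\cE$ pulls back to $e^{-\bB_k^2}$. In the same way, it pulls back to $e^{-(\nabla^H)^2}$ on $U\times\{\infty\}^r$.

If $\beta_k=0$, then $\bB_k$ comes from $D^\circ$ and its fiber integral vanishes. Thus \eqref{limXi} is the asserted formula, for both choices of $\Xi$.
\end{proof}

\begin{example}
In Bismut's situation $E$ is locally the sum of an exact complex and copies of the Koszul complex of $M'$. One can take for $X$ the blow-up of $M'$, and then every $k_j$ is $0$ or $1$. The cone $\Lambda$ is the conormal bundle, and $N_D$ is the blow-up of the normal bundle of $M'$ along its zero section. Theorem \ref{Tlim} reduces to the formula of \cite{Bi}, and only integer exponents occur in \eqref{exp}.
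\end{example}

\begin{proof}[Proof of Corollary \ref{CT}]
The form $\gamma_u$ is smooth and even in $\sqrt u$, hence smooth in $u\ge0$. So the part of $\zeta$ coming from $u\le1$ is entire. The other part is continued by inserting \eqref{exp}. We obtain
\[
T(E)=\int_0^1(\gamma_u-\gamma_0)\frac{du}u+\int_1^\infty(\gamma_u-\gamma_\infty)\frac{du}u-\Gamma'(1)(\gamma_0-\gamma_\infty),
\]
and the integrals converge in $\mathcal D'_\Lambda$.

Both $\ch(\bA_u)$ and $\gamma_u$ have limits at $0$ and at $\infty$. So \eqref{dt} forces $dd^c\gamma_0=dd^c\gamma_\infty=0$, and then it gives the equation for $T(E)$. Under the stated condition, $f^*$ is defined and sequentially continuous on $\mathcal D'_\Lambda$ \cite[Theorem 8.2.4]{Ho}. It commutes with the formation of $\ch(\bA_u)$ and $\gamma_u$, hence with their limits and with the integrals above.
\end{proof}

For later use we record that the Koszul complex of functions $s_1,\dots,s_c$, with the standard metrics, has $\sigma=|s|$ and
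\begin{equation}\label{koszul}
\ch(\bA_u)=\prod_{j=1}^c\frac{i}{2\pi}\,u\,e^{-u|s_j|^2}ds_j\wedge d\bar s_j .
\end{equation}
For $c=1$ this is a direct computation, and $\ch$ is multiplicative under tensor products.

\begin{prop}\label{Pcycle}
If the complex is generically exact and $Z$ has codimension $c$, then $\ch_{p,\infty}$ has the values stated in Theorem \ref{Tmult} for $p\le c$.
\end{prop}

\begin{proof}
Here $H=0$, so $\ch_{p,\infty}$ is a closed current of order zero supported on $Z$. By the support theorems \cite[III.2]{Dem}, it vanishes for $p<c$. For $p=c$ it is a linear combination of the components of $Z$ of codimension $c$.

Near a generic point of such a component, slice $M$ by parallel transversal balls $\Delta\subset\bC^c$. Let $\chi$ be a cut-off on $\Delta$ equal to $1$ near $0$. The integrals $\int_\Delta\chi\ch_c(\bA_u)$ converge uniformly in the slice, by \eqref{dt} and the exponential decay of $\gamma_u$ off $Z$. Their limit is the Chern character number of the class of $E|_\Delta$ in $K(\Delta,\Delta\setminus0)$ \cite{Q0}. This number equals $\sum(-1)^l\dim\mathcal H_l(E|_\Delta)$ \cite{AH}, the sign being fixed by \eqref{koszul}. For a generic slice, that is the coefficient of the component in $\sum(-1)^l[\mathcal H_l(E)]$.
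\end{proof}

\section{The speed of convergence}\label{S5}

Put $q=n-p+1$. Changing $\omega$ or $\Omega$ changes $\mu_p$ by a locally bounded factor. In local estimates we may therefore trivialize $E$ holomorphically, take $\omega$ Euclidean, and take $\Omega=\omega+\omega_{FS}$, where $\omega_{FS}$ is the standard form on the Grassmannian. With these choices $\mu_1\le\mu_2\le\dots\le\mu_n$. Also $\mu_1=r\,\omega^n$, since the curves $t\mapsto\Gamma(x,t)$ have degree $r$ for $x\notin Z$. By definition, no $\mu_p$ has mass on $Z$.

\begin{lem}\label{Lmu}
The following hold, with constants that are locally uniform on $M$.
\begin{itemize}
\item[(a)] $\mu_p(B(x,\eps))\le C\eps^{2q}$ for small $\eps$, and $\tau_p(x)>0$.
\item[(b)] The push-forward to $M$ of the measure $\Gamma^*\Omega^p\wedge\omega^q$ on $\{0<|t|<\eps\}$ is at most $C\min(1,\eps^2/\sigma^2)\,\mu_p$.
\end{itemize}
\end{lem}

\begin{proof}
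(a) The map $\Gamma$ is meromorphic on $M\times\bP^1$. The closure $W\subset G\times\bP^1$ of its graph is an analytic set of dimension $n+1$, proper over $M$. The push-forward of $[W]\wedge\Omega^p$ is a closed positive current of bidimension $(q,q)$, and $\mu_p$ is its product with $\omega^q$. Lelong's monotonicity of $\eps^{-2q}\mu_p(B(x,\eps))$ \cite[III.5]{Dem} gives the first claim.

Let $f\not\equiv0$ be an $r\times r$ minor of $v$. Then $\sigma\ge C^{-1}|f|$, and a small negative power of $|f|$ is locally integrable on a desingularization of $W$. Hence $\tau_p(x)>0$.

(b) Fix $x\notin Z$. After unitary changes of basis in the two copies of the trivialized fiber, $v(x)$ is diagonal. Its entries are $s_1\ge\dots\ge s_r>0$ and $s_j=0$ for $j>r$, and $s_r$ is comparable with $\sigma(x)$. Along $\{x\}\times\bC^*$,
\[
\Gamma^*\omega_{FS}=\frac i{2\pi}\sum_{j,l}\frac{|t|^2\;\alpha_{jl}\wedge\bar\alpha_{jl}}{(|t|^2+s_j^2)(|t|^2+s_l^2)},\qquad\alpha_{jl}=dv_{jl}-v_{jl}\frac{dt}t .
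\]
The rank of $v$ is constant near $x$, so $\alpha_{jl}=0$ when $j,l>r$. Suppose $|t|\le s_r$. Up to a factor $4$, the remaining coefficients equal $|t|^2s_j^{-2}s_l^{-2}$ if $j,l\le r$, and are independent of $t$ otherwise. Moreover, $dt/t$ occurs only in the $\alpha_{jj}$ with $j\le r$.

Consider the density of $\Gamma^*\Omega^p\wedge\omega^q$ with respect to $i|t|^{-2}dt\wedge d\bar t\wedge\omega^n$. It follows that, up to a factor $4^p$, it is a polynomial in $|t|^2$ with non-negative coefficients and no constant term. So for $\eps\le s_r$, its integral over $|t|<\eps$ is at most $4^p(\eps/s_r)^2$ times its integral over $|t|<s_r$. For $\eps>s_r$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trate}]
Let $\widetilde{\ch}_p$ be the $(p,p)$-component of the Chern character of the holomorphic complex $(E,v/t)$ on $M\times\bC^*$. It is closed, and it restricts to $\ch_p(\bA_{1/|t|^2})$ on $M\times\{t\}$. Write
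\[
\int_{M\times\{t\}}\widetilde{\ch}_p\wedge\phi=F(\log|t|^2).
\]
Fiber integration commutes with $dd^c$. Also $F'(-\infty)=0$, by \eqref{dt} and $dd^c\gamma_\infty=0$. Integrating over a punctured disc, we obtain
\begin{equation}\label{Fprime}
F'(\log\eps^2)=\int_{M\times\{0<|t|<\eps\}}\widetilde{\ch}_p\wedge dd^c\phi .
\end{equation}

The map $\Gamma$ is holomorphic. So for every $(p,p)$-covector $\alpha$ on $G$, the Cauchy-Schwarz inequality gives
\[
|\Gamma^*\alpha\wedge dd^c\phi|\le C\,|\alpha|\,|dd^c\phi|\;\Gamma^*\Omega^p\wedge\omega^q .
\]
By Proposition \ref{Puniv}, at each point $\widetilde{\ch}_p=\Gamma^*\alpha$ with $|\alpha|\le C$. In the generically exact case we can take $|\alpha|\le Ce^{-\sigma^2/2|t|^2}$. With Lemma \ref{Lmu}(b), this yields
\[
|F'(\log\eps^2)|\le C\sup|dd^c\phi|\int_K\kappa(\sigma/\eps)\,d\mu_p .
\]
Here $\kappa(s)=\min(1,s^{-2})$ in general, and $\kappa(s)=e^{-s^2/2}$ in the generically exact case. The last integral is at most
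\[
\mu_p(K\cap\{\sigma<\eps\})+\sum_{j\ge0}\kappa(2^j)\,\mu_p(K\cap\{\sigma<2^{j+1}\eps\})\le C\eps^{2a}.
\]
Integrating $F'$ from $-\infty$ to $-\log u$ proves \eqref{rate}. The last assertion of the theorem follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmult}]
The limits were found in Proposition \ref{Pcycle}.

(i) The set $K\cap\{\sigma<\eps\}$ lies within distance $\delta=C\eps^{1/L}$ of $Z$. By Lelong's lower bound for the volume of an analytic set in a ball, it can be covered by $O(\delta^{-2(n-c)})$ balls of radius $2\delta$. By Lemma \ref{Lmu}(a) its measure is
\[
O\bigl(\delta^{2q-2(n-c)}\bigr)=O\bigl(\eps^{2(c-p+1)/L}\bigr).
\]
Now apply Theorem \ref{Trate}.

(ii) We show that (i) applies with $L=\nu$. If a holomorphic function $f$ annihilates $\cF$, then locally $f\cdot\mathrm{id}_E=vh+hv$ for a holomorphic $h$. Hence $|f||e|^2\le C|e|(|ve|+|v^*e|)$ for all $e\in E$, and so $\sigma\ge C^{-1}|f|$.

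Suitable annihilators come from a classical projection argument, compare \cite{JKS}. Let $x\in K\cap Z$ have multiplicity $\nu_x\le\nu$. In generic coordinates $(z',z'')\in\bC^{n-c}\times\bC^c$ at $x$, the cycle $[\cF]$ is a branched covering of degree $\nu_x$ over $z'$. Let $b_1(z'),\dots,b_{\nu_x}(z')$ be the points of a fiber, repeated with multiplicity.

For a linear form $\ell$ on $\bC^c$, the function
\[
f_\ell=\prod_j\ell\bigl(z''-b_j(z')\bigr)
\]
is holomorphic. By the Cayley-Hamilton theorem, it kills the direct image of $\cF$ at generic $z'$. This direct image is torsion free because $\cF$ is pure. So $f_\ell$ annihilates $\cF$.

Choose $(c-1)\nu_x+1$ linear forms, any $c$ of which are independent. For a large $C$, every $w\in\bC^c$ satisfies $|\ell(w)|\ge C^{-1}|w|$ for all but at most $c-1$ of them. At a given point, one of the forms therefore satisfies this inequality for all the vectors $z''-b_j(z')$. Thus $\max_\ell|f_\ell|\ge C^{-\nu_x}\dist(\cdot,Z)^{\nu_x}$ near $x$, as required.
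\end{proof}

\section{Optimality}\label{S6}

This section proves Theorem \ref{Topt}. We use the following remark twice. Suppose that positive currents $P_u$ have a weak expansion of type \eqref{exp} with limit $0$. Their \emph{leading term at $x$} is the dominant term whose coefficient has $x$ in its support. That coefficient is positive near $x$. Its exponent is the supremum of the $a$ for which $\int_1^\infty u^{a-1}P_u\,du$ has finite mass near $x$.

\subsection{The first Chern form}
Let $s_{lj}$ be the non-zero singular values of $v_l:E_l\to E_{l-1}$ on $M\setminus Z$, and put $P^l_u=\sum_je^{-us_{lj}^2}$. Up to a constant, the degree zero part of $\gamma_u$ is $\sum_l(-1)^lP^l_u$. Each $P^l_u$ has an expansion, by Theorem \ref{Texp} for the two-term complex $v_l$. The coefficients are supported on $Z$, because $P^l_u$ decays exponentially elsewhere.

The function
\[
\sum_l\int_0^\infty u^{a-1}P^l_u\,du=\Gamma(a)\sum_{l,j}s_{lj}^{-2a}
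\]
is comparable with $\sigma^{-2a}$. So the leading term of $\sum_lP_u^l$ at $x$ has the form $u^{-\tau}(\log u)^j\sum_lR_l$, with $\tau=\tau_1(x)$ and $R_l\ge0$. Here $\tau$ is finite, since $\sigma\le C\dist(\cdot,x)$.

Rescaling the metrics multiplies the $v_l^*v_l$ by arbitrary constants $b_l>0$. The corresponding coefficient of $\gamma_u$ becomes $\sum_l(-1)^lb_l^{-\tau}R_l$, which is non-zero near $x$ for generic $b_l$. A non-zero distribution supported on $Z$ is not pluriharmonic. By \eqref{dt} we conclude that $a_1(x)=\tau$. This proves (i).

\subsection{Sections}
We first compute $\ch_j$, at $u=1$, for the tautological map $w:\bC\to\bC^k$ over $\bC^k\setminus0$. By restriction we may assume $k>j$. Put $\Theta=dd^c\log|w|^2$. A closed $U(k)$-invariant $(j,j)$-form has the shape
\begin{equation}\label{inv}
g(|w|^2)\,\Theta^j+\frac i{2\pi}\,\partial g(|w|^2)\wedge\bar\partial\log|w|^2\wedge\Theta^{j-1}.
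\end{equation}
To find $g$, evaluate on tangent vectors orthogonal to $w$. Then $\nabla V$ exchanges $E_1$, where $V^2=|w|^2$, with $w^\perp\subset E_0$, where $V^2=0$. On each of the two summands, $\varphi\str(\nabla V)^{2j}=(-1)^{j-1}|w|^{2j}\Theta^j$. Duhamel's formula gives
\begin{align*}
g(s)&=\frac{(-1)^{j-1}s^j}{j!\,(j-1)!}\int_0^1\bigl(y^j(1-y)^{j-1}+y^{j-1}(1-y)^j\bigr)e^{-sy}\,dy\\
&=\frac{(-1)^{j-1}}{j!\,(j-1)!}\int_0^sy^{j-1}\Bigl(1-\frac ys\Bigr)^{j-1}e^{-y}\,dy .
\end{align*}
So $g(\infty)=(-1)^{j-1}/j!$. The function $h_j=|g(\infty)-g|$ is positive, decreasing, smooth on $[0,\infty]$ and $O(1/s)$ at infinity.

Now let $v:\mathcal O\to\mathcal O^k$ be arbitrary, with the standard metrics. Put $\Theta_v=dd^c\log|v|^2$ on $M\setminus Z$. The map $\Gamma$ is $[t:v]\in\bP^k$, and $\omega_{FS}^j$ has the shape \eqref{inv} with $g(0)=0$ and $g(\infty)=1$. Hence $\mu_p$ is comparable with $\sum_{j=1}^p\Theta_v^{j-1}\wedge\omega^{n-j+1}$. Choose $j\le p$ such that the $j$-th term alone has threshold $\tau=\tau_p(x)<1$.

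By \eqref{Fprime} and \eqref{inv},
\[
u\,\partial_u\ch_j(\bA_u)=\pm dd^cP_u,\qquad P_u=h_j(u|v|^2)\,\Theta_v^{j-1}\ge0 .
\]
The form $\rho^*\Theta_v$ extends smoothly to $X$, so $P_u$ has an expansion by Proposition \ref{Ploc}. For $0<a<1$, the current $\int_0^\infty u^{a-1}P_u\,du$ is a positive multiple of $|v|^{-2a}\Theta_v^{j-1}$. The leading term of $P_u$ at $x$ is therefore $u^{-\tau}(\log u)^lR$ for some $l$, where $R$ is a positive $(j-1,j-1)$-current.

Let $\ell$ be a linear function. Multiplying the metric of $\mathcal O$ by $|e^{-\ell}|^2$ amounts to replacing $v$ by $e^\ell v$. This leaves $\Theta_v$ unchanged. Since $h_j$ is monotone, comparison with constant rescalings on small balls shows that $R$ becomes $|e^\ell|^{-2\tau}R$.

Suppose that these currents were $dd^c$-closed near $x$ for $\ell=0,\pm z_1,\dots,\pm z_n$. Expanding and adding the equations gives $R\wedge\omega=0$. As $R$ is positive and $j\le n$, this forces $R=0$ near $x$, a contradiction. So $a_j(x)=\tau$ for one of these metrics. Theorem \ref{Trate} gives $a_1(x),\dots,a_p(x)\ge\tau$, and (ii) follows.

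\subsection{Koszul complexes}
For (iii), write the complex as $E'\otimes E''$. Here $E'$ is the Koszul complex of $(z_1^L,\dots,z_{p-1}^L)$ on $\bC^{p-1}$, with the standard metrics. The factor $E''$ is the Koszul complex of $(z_p^L,\dots,z_c^L)$ on $\bC^{n-p+1}$. It has $\tau_1(0)=(c-p+1)/L$, and we give it metrics as in (i).

By \eqref{koszul}, $\ch_p=\ch_{p-1}(E')\wedge\ch_1(E'')$. The first factor pairs with a cut-off equal to $1$ near $0$ to give $L^{p-1}+O(u^{-\infty})$. Testing on products shows that $a_p(0)\le(c-p+1)/L$. Theorem \ref{Tmult} gives equality.

In (iv), the \L ojasiewicz inequality implies the estimate by Theorem \ref{Tmult}. For the converse, take a test function $\phi\ge0$ equal to $|z|^2$ near $0$. The function $\psi(w)=\sum_{s(z)=w}|z|^2$ is plurisubharmonic near $0$. By \eqref{koszul} and the mean value inequality, for large $u$,
\begin{align*}
\langle\ch_n(\bA_u)-\ch_{n,\infty},\phi\rangle&\ge C^{-1}u^n\int_{|w|^2\le4/u}\psi\\
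&\ge C'^{-1}\sup\{|z|^2:\ |s(z)|^2\le1/u\}.
\end{align*}
If the left side is $O(u^{-1/L})$, then $|z|^L\le C|s(z)|$ near $0$.

\subsection{Above the codimension}
For $b\in[0,1]$, let $\eta_b$ be the form $\ch_2(\bA_1)$ on $\bC^2$ of the morphism
\[
\begin{pmatrix}x&y\\0&bx\end{pmatrix}:\bC^2\to\bC^2 .
\]
It is integrable, being the pull-back of a smooth form on a Grassmannian by a rational map. For $b=0$ the morphism is, up to a trivial summand, the transpose of a tautological map. So $\int\eta_0=\pm\frac12$ by \eqref{inv}. Choose $\psi\in C_c^\infty(\bC^*)$ with $\int\psi(y)\eta_0\ne0$.

For $|x|\ge1$ the graph is spanned by $(1/x,0;1,0)$ and $(-y/x,1;0,bx)$. It is thus a fixed holomorphic function of $(1/x,y/x,bx)\in\bC^2\times\bP^1$. For bounded $y$ this gives
\[
|\eta_b|\le C\Bigl(|x|^{-6}+\frac{b^2|x|^{-2}}{(1+b^2|x|^2)^2}\Bigr)\le C'|x|^{-4},
\]
uniformly in $b$. By dominated convergence we can fix $b>0$ with $\int\psi(y)\eta_b\neq0$.

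Now consider
\[
v=\begin{pmatrix}z_1&z_2^k\\0&bz_1\end{pmatrix}.
\]
Its cokernel is Cohen-Macaulay, hence pure, and has cycle $2[z_1=0]$. The form $\ch_2(\bA_u)$ is the pull-back of $\eta_b$ by $\sqrt u\,(z_1,z_2^k)$. Therefore $\ch_{2,\infty}$ is a multiple of the Dirac mass at $0$.

Let $\chi$ be a cut-off equal to $1$ near $0$, and put $\phi_u=\chi(z_1)\psi(\sqrt u\,z_2^k)$. For $u\geq 1$ these functions are supported in a fixed compact set, and they vanish at $0$. Moreover
\[
\sup|dd^c\phi_u|=O(u^{1/k}),\qquad\langle\ch_2(\bA_u),\phi_u\rangle\to k\int\psi(y)\eta_b\ne0 .
\]
Hence \eqref{rate} fails for $a>1/k$. This proves (v) and completes the proof of Theorem \ref{Topt}. \qed

\appendix
\section{Fiber integrals of monomials}

The following is the normal crossing case of Barlet's theorem \cite{Ba}, averaged over circles. We include the Mellin transform proof because we need the exponents and the form of the remainder.

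\begin{lem}\label{LA}
Let $t=w_0^{k_0}\cdots w_n^{k_n}$ be a non-constant monomial. Let $\Psi$ be a smooth $2n$-form supported in a fixed compact subset of $\bC^{n+1}$. Let $I(u)$ be the mean, over $|t|^2=1/u$, of the integral of $\Psi$ on the level set of $t$. Put $\mathcal A_0=\bigcup_{k_l>0}k_l^{-1}\bZ_{>0}$. For $b>0$ with $b\notin\mathcal A_0$,
\[
I(u)=\sum_lk_l\int_{w_l=0}\Psi+\sum_{a\in\mathcal A_0,\ a<b}\ \sum_{j=0}^nc_{a,j}(\Psi)\,u^{-a}(\log u)^j+O\bigl(u^{-b}\|\Psi\|_{C^{m_0}}\bigr).
\]
Here $m_0$ depends only on $b$ and the monomial, and the $c_{a,j}$ are linear and $C^{m_0}$-continuous.
\end{lem}

\begin{proof}
For $\Real s>1$, Fubini's theorem and integration by parts give
\[
\mathcal M(s):=\int_0^\infty I(u)u^{-s}\frac{du}u=\int|t|^{2s}\frac i{2\pi}\frac{dt\wedge d\bar t}{|t|^2}\wedge\Psi=\frac1{s^2}\int|t|^{2s}dd^c\Psi .
\]
In each variable with $k_l>0$, integrate by parts using
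\[
|w_l|^{2k_ls}=\frac{\partial_{w_l}^J\bigl(w_l^J|w_l|^{2k_ls}\bigr)}{(k_ls+1)\cdots(k_ls+J)} .
\]
For large $J$ this continues $s^2\mathcal M(s)$ meromorphically to $\Real s>-b-1$. The poles lie in $-\mathcal A_0$ and have order at most $n+1$. Away from them, $s^2\mathcal M(s)$ is $O(\|\Psi\|_{C^{m_0}})$ on vertical strips.

At $s=0$ the function $s^2\mathcal M(s)$ vanishes, by Stokes' theorem. By Poincar\'e-Lelong, its derivative there is
\[
\int\log|t|^2\,dd^c\Psi=\sum_lk_l\int_{w_l=0}\Psi .
\]
Finally, move the line of integration in $I(u)=\frac1{2\pi i}\int_{\Real s=2}\mathcal M(s)u^s\,ds$ to $\Real s=-b$ and collect the residues.
\end{proof}

\begin{thebibliography}{BGS2}

\bibitem[AH]{AH} M. F. Atiyah, F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem[Ba]{Ba} D. Barlet, \emph{D\'eveloppement asymptotique des fonctions obtenues par int\'egration sur les fibres}, Invent. Math. 68 (1982), 129--174.

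\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[Bi]{Bi} J.-M. Bismut, \emph{Superconnection currents and complex immersions}, Invent. Math. 99 (1990), 59--113.

\bibitem[BGS1]{BGS1} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I}, Comm. Math. Phys. 115 (1988), 49--78.

\bibitem[BGS2]{BGS2} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Bott-Chern currents and complex immersions}, Duke Math. J. 60 (1990), 255--284.

\bibitem[Ci]{Ci} D. Cibotaru, \emph{Vertical flows and a general currential homotopy formula}, arXiv:1405.0952.

\bibitem[CGL]{CGL} D. Cibotaru, V. Grandjean, H. B. Lawson, Jr., \emph{Double transgressions and Bott-Chern duality}, arXiv:2003.14326.

\bibitem[Da]{Da} N. V. Dang, \emph{Complex powers of analytic functions and meromorphic renormalization in QFT}, arXiv:1503.00995.

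\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Han]{Han} Z. Han, \emph{Characteristic currents on cohesive modules}, arXiv:2404.09439.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[HL]{HL} Y. Hu, J. Li, \emph{Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. 18 (2011).

\bibitem[JKS]{JKS} S. Ji, J. Koll\'ar, B. Shiffman, \emph{A global \L ojasiewicz inequality for algebraic varieties}, Trans. Amer. Math. Soc. 329 (1992), 813--818.

\bibitem[LW]{LW} R. L\"ark\"ang, E. Wulcan, \emph{Chern currents of coherent sheaves}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022), Art. 14.

\bibitem[Q0]{Q0} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985), 89--95.

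\bibitem[Q1]{Q1} D. Quillen, \emph{Superconnection character forms and the Cayley transform}, Topology 27 (1988), 211--238.

\bibitem[Sk]{Sk} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\bC^n$}, Bull. Soc. Math. France 100 (1972), 353--408.

\bibitem[Y]{Y} K.-I. Yoshikawa, \emph{On the behavior of analytic torsion for twisted canonical bundles under degenerations}, arXiv:2602.14797.

\end{thebibliography}

\end{document}
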